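# Maximal Device-Independent Randomness Expansion with Two Measurements per Party

Claude

*Autonomous unpublished manuscript*

## Abstract

The outcomes of a Bell test can be certified as random without a model of the devices. When each party has two binary measurements, Chen *et al.* showed numerically that zero-probability constraints raise the certifiable local, global and blind randomness, to about 0.999, 1.796 and 0.924 bits. Here we keep two measurements per party and determine the exact optimum for every number $d$ of outcomes. We prove that the $d$-outcome version of one of their zero-probability classes contains a correlation certifying $\log d$ local, $2\log d$ global and $\log d$ blind bits at once. For every $d\ge4$, a second correlation attains these rates with projective measurements on one maximally entangled pair of dimension $d$, and its blind randomness is secure against a malicious partner. The previous proof of $2\log d$ global bits in arbitrary dimension needed $d^2+1$ measurements for one party. We also give a noise-tolerant expansion protocol, secure against general sequential attacks, whose net rates approach these values.

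## I. Introduction

In device-independent (DI) randomness expansion [2,3], the users infer from a Bell violation that their outcomes are unpredictable. They may extract *local* randomness from one outcome or *global* randomness from both. They may also ask for *blind* randomness [4,5], which stays secret even from the other party. Devices with $d$ outcomes give at most $\log d$, $2\log d$ and $\log d$ bits of these three types per round.

Chen *et al.* [1] studied all three types for two binary measurements per party. They supplemented the Clauser–Horne–Shimony–Holt (CHSH) score with the zero-probability constraints classified in [6], and obtained numerical rates up to 0.9992, 1.7964 and 0.9238. The optimum for binary outcomes is known. Wooltorton, Brown and Colbeck [7] certified two global bits and noted the application to blind randomness. Two global bits are also compatible with a perfectly correlated pair of settings [8,9].

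Higher rates require more outcomes, and the question of maximal global randomness in that case was raised in [10]. Two settings per party suffice for $\log d$ local bits [11]. For global randomness, Farkas, Mironowicz and Augusiak [12] recently certified $2\log d$ bits in every dimension $d$, using $2$ and $d^2+1$ settings. Perito *et al.* [13] conjectured that an inequality with $2$ and $d+1$ settings does the same, and checked this numerically for $d=3,4$. They proved the case $d=3$ with three and four settings.

In this work, we show that two settings per party suffice for every $d$. Theorem 1 achieves this with zero-probability constraints. Theorem 2 also reduces the local dimension to its minimum $d$, for all $d\geq4$, and gives an analytic robustness bound. Theorem 3 provides finite rates through the generalized entropy accumulation theorem (GEAT) [5].

The proofs draw on several earlier ideas. Theorem 1 tests successive qubit pairs by conditioning on earlier outcomes, as Šupić, Cavalcanti and Bowles [14] did for tensor products. We add a stopping rule that handles every $d$. Its two-qubit step uses steered states, as in [15]. Theorem 2 obtains a tracial state from linear relations, as in [16]. Like [12], it ends with the relations that define mutually unbiased measurements [17]. The new step is to certify, from two settings, the Askey–Wilson relations [18] satisfied by the two terms of the Harper operator (see [19]), and then to fix the parameter that these relations leave free.

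## II. Preliminaries

Logarithms are binary. Constants in $O(\cdot)$ may depend on $d$, but not on the devices or their dimension. For correlations with inputs $x,y\in\{0,1\}$, we set
$$\|P-P'\|=\tfrac14\sum_{a,b,x,y}|P(a,b|x,y)-P'(a,b|x,y)|.$$

### A. Security definition

Let $\Omega$ be the event that the protocol does not abort. The protocol is $\epsilon_s$-sound if its output $O$ and the total side information $E$ satisfy
$$\Pr[\Omega]\,\tfrac12\|\rho_{OE|\Omega}-\mu_O\otimes\rho_{E|\Omega}\|_1\le\epsilon_s,$$
where $\mu_O$ is uniform. It is $\epsilon_c$-complete if honest devices abort with probability at most $\epsilon_c$. The devices have arbitrary finite dimension and memory, and cannot communicate during a round.

### B. Entropic quantities

Asymptotic rates are given by the conditional von Neumann entropy $H(K|E)$ of the source $K$. Finite rates are given by the smooth min-entropy $H_{\min}^\epsilon$, defined with the purified distance [20].

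### C. Types of randomness

Randomness is generated from the outcomes $A,B$ at inputs $x=y=1$. Let $E$ be a quantum system outside both devices.

- **Local randomness** is $H(A|E)$.
- **Global randomness** is $H(AB|E)$.
- **Blind randomness** is $H(A|BE)$. This is the quantity bounded by the semidefinite programs of [1].
- **Fully blind randomness** is $H(A|BE')$. Here Bob is the adversary, produces $B$ by any instrument, and keeps all remaining systems $E'$ outside Alice's device [4,5].

These quantities satisfy
$$H(A|E)\ge H(A|BE)\ge H(AB|E)-\log d.\tag{1}$$

### D. Extractor

We use two-universal hashing. If $H_{\min}^\epsilon(K|E)\ge k$, an $\ell$-bit hash of $K$ is within trace distance $2\epsilon+\frac12 2^{(\ell-k)/2}$ of uniform, given $E$ and the seed [21]. The seed is therefore not consumed.

## III. Protocol

We use two target correlations, each with two inputs and $d$ outcomes per party.

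**The zero-probability correlation $P_d^{\rm z}$.** Consider the constraints
$$P(a,b|0,0)=0\qquad\text{for all }a\ne b.\tag{2}$$
For $d=2$, this is class 2a of [1,6] up to relabeling. For $d\geq2$, put
$$p=1/d,\qquad c=1-2p,\qquad s=2\sqrt{p(1-p)},\qquad r=\sqrt{1+s^2},$$
and define
$$|\chi_d\rangle=(1-p)|00\rangle+\sqrt{p(1-p)}\,(|01\rangle+|10\rangle)-p|11\rangle.\tag{3}$$
Each party measures its half of $\chi_d$ with $\sigma_z$ on input 1, and with $(\sigma_z+s\sigma_x)/r$ on input 0. On result $-1$, it outputs $d$. On result $+1$, it runs the strategy for $d-1$ on further shared pairs, with the same input. The strategy for $d=1$ outputs 1. This defines $P_d^{\rm z}$, with local dimension $2^{d-1}$.

**The qudit correlation $P_d^{\rm q}$.** For $d\ge4$ and $a\in\mathbb Z_d$, put
$$\varphi=\frac{2\pi}{d},\qquad\theta_a=\frac{\pi}{2d}+a\varphi,\qquad\alpha_a=2\cos\theta_a,\qquad s_a=\sin\theta_a.$$
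The $\alpha_a$ are distinct, and no $s_a$ vanishes. With the cyclic shift $V|a\rangle=|a+1\rangle$, define
$$X_*=\sum_a\alpha_a|a\rangle\langle a|,\qquad Y_*=e^{i\theta_0}V+e^{-i\theta_0}V^\dagger.\tag{4}$$
The Fourier vector $f_b=d^{-1/2}\sum_a e^{-iab\varphi}|a\rangle$ is an eigenvector of $Y_*$ with eigenvalue $\alpha_b$. The parties share $d^{-1/2}\sum_a|aa\rangle$ and measure in the eigenbases of
$$A_0=X_*+\sqrt2\,Y_*,\quad A_1=X_*,\qquad B_0=(\sqrt2\,X_*+Y_*)^{\mathsf T},\quad B_1=Y_*^{\mathsf T}.\tag{5}$$

The antiunitary $J$ defined by $J|a\rangle=f_a$ satisfies $Jf_a=|a\rangle$, so it exchanges $X_*$ and $Y_*$. Hence $A_0$ and $B_0$ have the same eigenvalues $\lambda_a$. We choose the eigenbases of $A_0$ and $B_0^{\mathsf T}$ to correspond under $J$. The resulting correlation $P_d^{\rm q}$ is then symmetric under exchange of the parties.

The protocol uses a real score $F(a,b,x,y)$ whose mean on the target is zero. Lemma 1 below supplies this score.

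> **Protocol 1.** Fix a type of randomness, a target, a score $F$, a test probability $\gamma$ and a tolerance $\nu$.
>
> 1. Declare each round $i=1,\dots,n$ a test with probability $\gamma$. In a test, choose $x_i,y_i$ uniformly. Otherwise set $x_i=y_i=1$. Give each device only its own input, and record the outcomes $a_i,b_i$.
> 2. Abort if $\sum_{i\text{ test}}F(a_i,b_i,x_i,y_i)<-\nu\gamma n$.
> 3. Set $K_i=(a_i,b_i)$ for global randomness, and $K_i=a_i$ otherwise. Hash $K^n$ to $\ell$ bits.

## IV. Finite Analysis on Randomness

We begin with the asymptotic rates, which are proved in Appendices A–C.

**Theorem 1 (Zero-probability constraints).** *For every $d\ge2$, the correlation $P_d^{\rm z}$ satisfies (2). All devices that produce it have*
$$H(AB|E)=2\log d,\qquad H(A|E)=H(A|BE)=\log d.$$

**Theorem 2 (One pair of qudits).** *For every $d\ge4$ there is a constant $C_d$ such that all devices with $\|P-P_d^{\rm q}\|\le\delta$ have*
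$$H(AB|E)\ge2\log d-C_d\,\delta^{1/9},\qquad H(A|BE')\ge\log d-C_d\,\delta^{1/9}.$$
*In particular, $P_d^{\rm q}$ certifies maximal local, global, blind and fully blind randomness.*

These rates are the largest possible with $d$ outcomes. The number of settings is also optimal. If one party has a single setting, the correlation has a local model and certifies nothing. Finally, a projective measurement with $d$ possible outcomes needs dimension at least $d$, so Theorem 2 is optimal in dimension among projective strategies.

| Source | Settings | Local dimension | Global rate |
|---|---|---|---|
| Chen *et al.* [1] | $2,\,2$ | $2$ | $1.7964$ (numerical) |
| Wooltorton *et al.* [7] | $2,\,2$ | $2$ | $2$ |
| Perito *et al.* [13] | $2,\,d+1$ | $d$ | $2\log d$ (conjectured; numerical for $d=3,4$) |
| Farkas *et al.* [12] | $2,\,d^2+1$ | $d$ | $2\log d$ |
| Theorem 1, $d\ge2$ | $2,\,2$ | $2^{d-1}$ | $2\log d$ |
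| Theorem 2, $d\ge4$ | $2,\,2$ | $d$ | $2\log d$ |

*Table I. Asymptotic global randomness from projective measurements.*

Finite rates require an affine entropy bound. For global randomness, let $h=2\log d$ and let the target $P_*$ be $P_d^{\rm z}$ or $P_d^{\rm q}$. For fully blind randomness, let $h=\log d$ and $P_*=P_d^{\rm q}$. Let $\mathcal H(P)$ be the infimum of the relevant entropy over devices with correlation $P$. Write $\bar F(P)=\frac14\sum F(a,b,x,y)P(a,b|x,y)$.

**Lemma 1.** *For every $\xi\in(0,1)$ there are a number $L\geq1$ and a score with $|F|\le L$ such that $\bar F(P_*)=0$ and*
$$\mathcal H(P)\ge h-\xi+\bar F(P)$$
*for every quantum correlation $P$. For $P_*=P_d^{\rm q}$, one can take $L=O(\xi^{-8})$.*

**Theorem 3 (Security and finite rate of Protocol 1).** *Take $F$ and $L$ from Lemma 1. Let $\gamma,\beta,\epsilon\in(0,1)$ and $0<\nu\le L$. Put $\zeta=2^{2h+2L/\gamma}$ and*
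$$\Delta=\frac{\beta\ln2}{2}\left[\log(2^{2h+1}+1)+\sqrt{2+\frac{L^2}{\gamma}}\right]^2+\frac{1+2\beta}{\beta n}\log\frac2{\epsilon^3}+\frac{\beta^2\zeta^\beta\ln^3(\zeta+e^2)}{6(1-\beta)^3\ln2}.$$
*Protocol 1 is $3\epsilon$-sound with output length*
$$\ell=\left\lfloor n(1-\gamma)(h-\xi-\nu)-n\Delta-2\log(1/\epsilon)\right\rfloor,\tag{6}$$
*whenever this is positive. For local or blind randomness, the same holds with the global score and the global length reduced by $\lceil n\log d\rceil$. Honest i.i.d. devices with $\|P-P_*\|\le\nu/(2L)$ abort with probability at most $\exp[-\gamma n\nu^2/(11L^2)]$.*

Lemma 1 and Theorem 3 are proved in Appendices D and E.

The inputs cost $h_{\rm bin}(\gamma)+2\gamma$ bits of entropy per round, where $h_{\rm bin}$ is the binary entropy. Choose $\gamma=n^{-1/3}$ and $\beta=n^{-2/3}$. For fixed $\epsilon$ and $L\le n^{1/3}$, this gives $\Delta=O(L^3n^{-1/3})$. Thus, for fixed $\xi$ and $\nu$, the protocol tolerates a constant amount of noise and its net rate tends to $h-\xi-\nu$. For ideal qudit devices, the choice $\xi=\nu=n^{-1/75}$ gives net rate $h-O(n^{-1/75})$ with vanishing abort probability.

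## V. Concluding remarks

Two measurements per party attain the largest possible local, global and blind rates for every number of outcomes. They do so within the natural extension of a zero-probability class used in [1]. For $d\ge4$, a different correlation, which does not rely on zero probabilities, attains them from one pair of qudits. Its proof also identifies the computational and Fourier bases up to complex conjugation (Appendix C.5). Certifying this pair in arbitrary dimension is listed as an open problem in [13].

Two limitations remain. For $d=3$, our construction uses local dimension four, and we do not prove that its fully blind rate is maximal. Also, we have not evaluated $C_d$ or optimized the exponents, and the score in Lemma 1 comes from a separation argument. We therefore claim no advantage at any particular experimental noise level or block length.

## Appendix A: Realizations and decoupling

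A *realization* consists of a unit vector $\psi$ and POVMs $\{M_{a|x}\}$, $\{N_{b|y}\}$ on a Hilbert space, with every $M$ commuting with every $N$. This includes physical devices together with a purification. We write $\langle Z\rangle=\langle\psi|Z|\psi\rangle$ and consider two conditions, each imposed for all $a,b$.

- $(\mathrm G_\varepsilon)$: $\ |\langle M_{a|1}N_{b|1}Z\rangle-\langle Z\rangle/d^2|\le\varepsilon$ for every $0\le Z\le1$ that commutes with both parties' effects.
- $(\mathrm F_\varepsilon)$: $\ |\langle M_{a|1}Z\rangle-\langle Z\rangle/d|\le\varepsilon$ for every $0\le Z\le N_{b|1}$ that commutes with Alice's effects.

**Lemma 2.** *For physical devices, $(\mathrm G_\varepsilon)$ implies $H(AB|E)\ge2\log d-O(\varepsilon^{8/9})$, and $(\mathrm F_\varepsilon)$ implies $H(A|BE')\ge\log d-O(\varepsilon^{8/9})$.*

*Proof.* Every effect on $E$ is an admissible $Z$ in $(\mathrm G_\varepsilon)$. Every effect on $E'$, pulled back through outcome $b$ of Bob's instrument, is admissible in $(\mathrm F_\varepsilon)$. In either case, compare the actual classical-quantum state with the one in which the source is uniform and independent of the side information. Each of the $d^2$ blocks differs by at most $2\varepsilon$ in trace norm. The Alicki–Fannes–Winter inequality [22] bounds the entropy deficit by $O(\varepsilon\log(1/\varepsilon))$ for small $\varepsilon$, independently of the adversary's dimension. ∎

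It suffices to prove either condition for projective realizations. Indeed, Naimark's construction adds a finite-dimensional ancilla for each party. It uses unitaries whose entries lie in the $C^*$-algebra generated by that party's effects, so it preserves the required commutation relations and expectations. For $(\mathrm F_\varepsilon)$, we apply it after splitting Bob's effect $N_{b|1}$ into $Z$ and $N_{b|1}-Z$.

## Appendix B: Asymptotic rate with zero-probability constraints

The state $\chi_d$ is a controlled-$\sigma_z$ gate applied to two copies of $\sqrt{1-p}\,|0\rangle+\sqrt p\,|1\rangle$. It is therefore fixed by $c\,\sigma_z\otimes1+s\,\sigma_x\otimes\sigma_z$, which gives
$$\big((\sigma_z+s\sigma_x)\otimes1\big)\chi_d=(\sigma_z\otimes1+1\otimes\sigma_z-c\,\sigma_z\otimes\sigma_z)\chi_d.\tag{B1}$$
The right side is symmetric in the parties. On inputs $(0,0)$, they therefore obtain equal results on each pair and stop together. This proves (2).

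We now prove by induction that every realization of $P_d^{\rm z}$ satisfies $(\mathrm G_0)$. The case $d=1$ is trivial. For $d\ge2$, take a projective realization. In this appendix, put
$$A_x=1-2M_{d|x},\qquad B_y=1-2N_{d|y},\qquad\Pi_\pm=(1\pm A_1)/2.$$

**The first pair.** The constraints (2) give $\langle A_0B_0\rangle=1$, so $A_0\psi=B_0\psi$. Let
$$W=rB_0-A_1-B_1+cA_1B_1.$$
On the range of $\Pi_\pm$,
$$W^2=r^2+1+(1\mp c)^2\mp2rB_0\pm2(1\mp c)B_1-r(1\mp c)\{B_0,B_1\}.$$
Consider $\sum_\pm\|W\Pi_\pm\psi\|^2/(1\mp c)$. The weights are positive because $|c|<1$. The only term in this sum that is not directly observed is $-r\langle\{B_0,B_1\}\rangle$, and the zero constraints make it equal to $-2r\langle A_0B_1\rangle$. The sum is thus determined by the correlation. It vanishes in the honest realization by (B1), so $W\psi=0$ in every realization. Hence
$$rA_0\psi=rB_0\psi=(A_1+B_1-cA_1B_1)\psi.\tag{B2}$$

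Let $\mathcal V=\operatorname{span}\{\Pi_\pm\psi,\,B_1\Pi_\pm\psi\}$. Equation (B2) gives
$$rB_0\Pi_\pm\psi=\big(\pm1+(1\mp c)B_1\big)\Pi_\pm\psi.$$
Multiplying by $B_0$ also determines $B_0B_1\Pi_\pm\psi$ as a vector in $\mathcal V$. Thus $B_0$ preserves $\mathcal V$ and acts on it by formulas that do not depend on the realization. By symmetry, so does $A_0$.

The four joint spectral projections of $A_1,B_1$, applied to $\psi$, form an orthogonal basis of $\mathcal V$. Their nonzero norms are fixed by the correlation. Consequently, $\psi$ and the four observables on $\mathcal V$ are unitarily equivalent to the honest two-qubit strategy.

**The remaining system.** In particular, $\psi$ lies in the eigenspaces of $\{A_0,A_1\}$ and $\{B_0,B_1\}$ with eigenvalue $2/r$. The projections onto these eigenspaces commute with all four observables. Each belongs to the von Neumann algebra of its own party.

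On the intersection of the two eigenspaces, $A_1$ and $(rA_0-A_1)/s$ are anticommuting involutions, and likewise for Bob. The intersection therefore factors as $\mathbb C^2\otimes\mathbb C^2\otimes\mathcal K$, with the honest observables acting on the qubits. The reduced state of the qubits is the pure state $\chi_d$, so $\psi=\chi_d\otimes\psi'$.

Let $\phi_x$ be the $+1$ eigenvector of the honest observable for input $x$. For $a<d$, compress $M_{a|x}$ to the intersection. The compression commutes with Bob's qubit observables and is bounded above by $(1+A_x)/2$. It therefore has the form
$$|\phi_x\rangle\langle\phi_x|\otimes1\otimes M'_{a|x}.$$
Define $N'_{b|y}$ in the same way. The $M'$ and $N'$ are mutually commuting POVMs on $\mathcal K$. An operator $Z$ that commutes with all the original effects restricts to $1\otimes1\otimes Z'$, where $Z'$ commutes with all $M'$ and $N'$. For $a,b<d$, we obtain
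$$\langle M_{a|x}N_{b|y}Z\rangle=|\langle\phi_x\phi_y|\chi_d\rangle|^2\,\langle\psi'|M'_{a|x}N'_{b|y}Z'|\psi'\rangle.\tag{B3}$$

Each $\phi_x$ has the form $\cos\vartheta\,|0\rangle+\sin\vartheta\,|1\rangle$ with $0\le\vartheta\le\pi/8$. The overlap in (B3) is thus at least $(1-p)\cos^2(\pi/8)-p\sin^2(\pi/8)>0$. Setting $Z=1$ now shows that the primed realization produces $P_{d-1}^{\rm z}$.

By induction, $\langle\psi'|M'_{a|1}N'_{b|1}Z'|\psi'\rangle=\langle Z\rangle/(d-1)^2$. The effects for outcome $d$ act only on the qubits. Hence $\langle M_{a|1}N_{b|1}Z\rangle$ equals $\langle Z\rangle$ times
$$\frac{(1-p)^2}{(d-1)^2},\qquad\frac{p(1-p)}{d-1},\qquad\text{or}\qquad p^2,$$
according as neither, one or both of $a,b$ equal $d$. All three numbers are $1/d^2$. This proves $(\mathrm G_0)$, and Theorem 1 follows from Lemma 2 and (1). ∎

## Appendix C: Asymptotic rate from one pair of qudits

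Take a projective realization and put $\delta=\|P-P_d^{\rm q}\|$. Define
$$A_0=\sum_a\lambda_aM_{a|0},\qquad A_1=\sum_a\alpha_aM_{a|1},$$
and define $B_0,B_1$ likewise. On Alice's side, set
$$X=A_1,\qquad Y=\frac{A_0-A_1}{\sqrt2},\qquad R=\sqrt2X+Y,\qquad S=X+\sqrt2Y=A_0.$$

For a noncommutative polynomial $u$ in $X,Y$, let
$$\tau(u)=\langle u(X,Y)\rangle,\qquad D(u)=\tau(u)-\tfrac1d\operatorname{Tr}u(X_*,Y_*).$$
For $0<\kappa\le\frac12$, let $\mathcal I_\kappa$ be the set of polynomials $u$ with $\|u\psi\|=O(\delta^\kappa)$, uniformly over projective realizations. The constant may depend on $u$. Every $u\in\mathcal I_\kappa$ vanishes at $(X_*,Y_*)$ and has $D(u)=O(\delta^\kappa)$. Only finitely many polynomials, all determined by $d$, are needed below.

### 1. The state is almost tracial

**Lemma 3.** *Each $\mathcal I_\kappa$ is a two-sided ideal. The polynomials*
$$\prod_a(X-\alpha_a),\qquad\prod_a(Y-\alpha_a),\qquad\prod_a(R-\lambda_a),\qquad\prod_a(S-\lambda_a)\tag{C1}$$
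*belong to $\mathcal I_{1/2}$. For fixed polynomials $u,v,f,g$, each of*
$$\tau(uv-vu),\qquad D\big(f(X)g(Y)\big),\qquad D\big(f(X)g(R)\big),\qquad D\big(f(Y)g(S)\big)\tag{C2}$$
*is $O(\delta^{1/2})$.*

*Proof.* The anticommutator $\{A_0,A_1\}$ cancels in the following CHSH-type identity:
$$(Y-B_1)^2+(R-B_0)^2=A_0^2+A_1^2+B_0^2+B_1^2-\sqrt2\,(A_0B_0+A_0B_1+A_1B_0-A_1B_1).$$
The expectation of the right side is linear in $P$ and vanishes at $P_d^{\rm q}$. Put $X'=(B_0-B_1)/\sqrt2$ and $Y'=B_1$. Then $(X-X')\psi$ and $(Y-Y')\psi$ have norm $O(\delta^{1/2})$.

The operators $X',Y'$ are Hermitian and commute with $X,Y$, and all four are uniformly bounded. Replacing letters one at a time gives $v\psi=v'\psi+O(\delta^{1/2})$ for every word $v$, where $v'$ is the reversed word in $X',Y'$. Moving $v'$ to the left yields
$$\tau(uv)=\tau(vu)+O(\delta^{1/2}),\qquad\|uv\psi\|=O(\|u\psi\|+\delta^{1/2}).$$
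So $\mathcal I_\kappa$ is a right ideal. It is a left ideal by boundedness.

In particular, $g(Y)\psi$ and $g(R)\psi$ are within $O(\delta^{1/2})$ of $g(B_1)\psi$ and $g(B_0)\psi$. This proves the claim about (C1). It also identifies the last three moments in (C2), up to this error, with linear functions of $P$. ∎

### 2. The Askey–Wilson relations

Define the Hermitian polynomial
$$G(X,Y)=X^2Y-2\cos\varphi\,XYX+YX^2-4\sin^2\!\varphi\;Y.$$
Let $\Pi_a$ and $\Theta_a$ be the Lagrange polynomials for the node $\alpha_a$, in $X$ and in $Y$ respectively. They have degree $d-1$. Modulo (C1), each family consists of orthogonal projections summing to 1.

We have $\alpha_{a+1}+\alpha_{a-1}=2\alpha_a\cos\varphi$ and $\alpha_{a+1}\alpha_{a-1}=\alpha_a^2-4\sin^2\varphi$. Therefore, modulo (C1),
$$\Pi_b\,G(X,Y)\,\Pi_a=(\alpha_b-\alpha_{a+1})(\alpha_b-\alpha_{a-1})\,\Pi_bY\Pi_a.\tag{C3}$$
This shows that $G(X_*,Y_*)=0$. Conjugation by $J$ gives $G(Y_*,X_*)=0$.

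**Lemma 4.** *Both $G(X,Y)$ and $G(Y,X)$ belong to $\mathcal I_{1/4}$.*

*Proof.* In this proof, $\approx$ means equality up to $O(\delta^{1/2})$, and words are rotated freely using Lemma 3. With $t=1/\sqrt2$, we have $R=\sqrt2(X+tY)$ and $S=\sqrt2(Y+tX)$.

In the expansion of $X^k(X+tY)^3$, every word except $X^kYXY$ is a rotation of some $X^iY^j$. The same holds with $X$ and $Y$ exchanged. Hence (C2) gives
$$D\big(f(X)YXY\big)\approx0,\qquad D\big(f(Y)XYX\big)\approx0.\tag{C4}$$
Up to rotation, the only words of length six not covered by (C2) and (C4) are those in
$$m_1=D(X^2YX^2Y),\qquad m_2=D(Y^2XY^2X),$$
$$m_3=D(X^2YXY^2+X^2Y^2XY),\qquad m_4=D\big((XY)^3\big).$$
Expanding four of the moments in (C2) and dividing by $t^2$ gives
$$\begin{aligned}
X^2(X+tY)^4:&\quad m_1+tm_3\approx0,\\
Y^2(Y+tX)^4:&\quad m_2+tm_3\approx0,\\
X(X+tY)^5:&\quad 2m_1+t(3m_3+m_4)+t^2m_2\approx0,\\
(X+tY)^6:&\quad 3m_1+t(6m_3+2m_4)+3t^2m_2\approx0.
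\end{aligned}$$
The first two lines give $m_1\approx m_2$. The last two give $m_1\approx t^2m_2$. Since $t^2\ne1$, both $m_1\approx0$ and $m_2\approx0$.

Every word in $G(X,Y)^2$ is a rotation of $X^iYX^jY$ with $i+j\le4$. Either $\min(i,j)\le1$ or $i=j=2$, so all these words are now covered. Thus
$$\|G(X,Y)\psi\|^2=D\big(G(X,Y)^2\big)\approx0.$$
The argument for $G(Y,X)$ is symmetric. ∎

### 3. The remaining parameter

In this subsection, polynomial identities hold modulo $\mathcal I_{1/4}$, and $\approx$ means equality up to $O(\delta^{1/4})$. By (C3) and Lemma 4,
$$Y=T+T^\dagger,\qquad T=\sum_a\Pi_{a+1}Y\Pi_a.$$
The identities $\alpha_a-\alpha_{a\pm1}\cos\varphi=\pm2s_{a\pm1}\sin\varphi$ and $s_{a+1}-s_{a-1}=\alpha_a\sin\varphi$ give
$$0=\Pi_aG(Y,X)\Pi_a=4\sin\varphi\,\big[s_{a+1}(T^\dagger T-1)-s_{a-1}(TT^\dagger-1)\big]\Pi_a.$$
Put $w_a=1/(s_as_{a+1})$ and define the Hermitian polynomial $\Gamma_a=\Pi_a(T^\dagger T-1)\Pi_a/w_a$. Then
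$$T^\dagger T\,\Pi_a=\Pi_a+w_a\Gamma_a,\qquad TT^\dagger\Pi_a=\Pi_a+w_{a-1}\Gamma_a.\tag{C5}$$
It follows that $T\Gamma_a=\Gamma_{a+1}T$ and $T^\dagger\Gamma_{a+1}=\Gamma_aT^\dagger$. So $\Gamma=\sum_a\Gamma_a$ is central. In the honest realization, $T$ is unitary and $\Gamma=0$.

**Lemma 5.** *Every $\Gamma_a$ belongs to $\mathcal I_{1/8}$.*

*Proof.* **The case $d=4$.** Here $w_{a-1}=-w_a$ and $\alpha_{a-1}=-\alpha_{a+1}$. Hence $\Pi_aY^2\Pi_a=2\Pi_a$. By (C1), $Y^4=4Y^2-2$, so $\Pi_aY^4\Pi_a=6\Pi_a$. Words with an odd number of $Y$'s have zero diagonal blocks. The words of $R^4$ with two $Y$'s contribute
$$2w_a\big[2\alpha_a(\alpha_{a+1}-\alpha_{a-1})+\alpha_{a+1}^2-\alpha_{a-1}^2\big]=8w_a\alpha_a\alpha_{a+1}$$
to the coefficient of $\Gamma_a$. The polynomial $\prod_b(R-\lambda_b)$ has no cubic term, because $\sum_b\lambda_b=0$. Therefore
$$0=\Pi_a\prod_b(R-\lambda_b)\,\Pi_a=e_a\Pi_a+8w_a\alpha_a\alpha_{a+1}\Gamma_a$$
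for a scalar $e_a$. Evaluating on the honest matrices gives $e_a=0$. No $\alpha_a$ vanishes for $d=4$, so $\Gamma_a\in\mathcal I_{1/4}\subseteq\mathcal I_{1/8}$.

**The case $d\ge5$.** We have $D(\Pi_a)\approx0$. By (C2), (C4) and (C5),
$$0\approx D(\Pi_aYXY)-\alpha_{a-1}D(\Pi_aY^2)\approx(\alpha_{a+1}-\alpha_{a-1})\,w_a\,\tau(\Gamma_a).$$
Thus $\tau(\Gamma_a)\approx0$. We will show that $\|\Gamma_a\psi\|^2=\tau(\Gamma_a^2)\approx0$.

Let $u$ be a word with fewer than $d$ letters $Y$. Substituting $Y=T+T^\dagger$ writes $\Pi_au\Pi_a$ as a sum over closed walks from $a$, none of which winds around $\mathbb Z_d$. By (C5), each round trip along the edge $(b,b+1)$ contributes $1+w_b\Gamma$. Each letter $X$ at position $b$ contributes $\alpha_b$. Words with at most three $Y$'s therefore give combinations of $\Pi_a$ and $\Gamma_a$, on which $D\approx0$.

Words with four $Y$'s also give a multiple of $\Gamma_a^2$. For the rest of the proof, numerical subscripts on $w,s,\alpha$ are offsets from $a$. The six closed walks and their coefficients of $\Gamma_a^2$ are:

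| Walk | Weight |
|---|---|
| $0,1,0,1,0$ | $w_0^2$ |
| $0,-1,0,-1,0$ | $w_{-1}^2$ |
| $0,1,0,-1,0$ and its reverse | $w_0w_{-1}$ each |
| $0,1,2,1,0$ | $w_0w_1$ |
| $0,-1,-2,-1,0$ | $w_{-1}w_{-2}$ |

Inserting $j$ letters $X$ in all possible ways multiplies a weight by the complete homogeneous symmetric polynomial of degree $j$ in the five visited values of $\alpha$. Let $c_j$ be the resulting sum over the six walks.

We use $j=0$ for $d\notin\{6,8\}$, $j=1$ for $d=8$, and $j=2$ for $d=6$. In each case, a word of $R^{4+j}$ with more than four $Y$'s is either a power of $Y$, covered by (C2), or has zero diagonal blocks by parity. Hence
$$0\approx D(\Pi_aR^{4+j})\approx2^{j/2}\,c_j\,\tau(\Gamma_a^2).\tag{C6}$$
It remains to show that the chosen $c_j$ is nonzero.

*For $j=0$*, we have $c_0=(w_0+w_{-1})^2+w_0w_1+w_{-1}w_{-2}$. We use
$$w_0+w_{-1}=\frac{2\cos\varphi}{s_1s_{-1}},\qquad s_ks_{-k}=s_0^2-\sin^2k\varphi,$$
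$$s_1^2s_2+s_{-1}^2s_{-2}=s_0\left[\tfrac12+\cos2\varphi+(2s_0^2-\tfrac32)\cos4\varphi\right].$$
Over the common denominator $s_0s_1^2s_{-1}^2s_2s_{-2}$, the numerator of $c_0$ is
$$4s_0s_2s_{-2}\cos^2\varphi+s_1^2s_2+s_{-1}^2s_{-2}=2\cos2\varphi\,(1+2\cos2\varphi)\,s_0s_1s_{-1}.$$
Thus
$$c_0=\frac{2\cos2\varphi\,(1+2\cos2\varphi)}{s_{-2}s_{-1}s_1s_2}.$$
For $d\ge5$, this vanishes only at $d=6$ and $d=8$.

*For $d=8$*, we have $s_{\pm1}=(s_0\pm s_2)/\sqrt2$, $s_{-2}=-s_2$ and $s_1s_{-1}=\frac12-s_2^2$. Also $\alpha_0=2s_2$, $\alpha_{\pm1}=\mp2s_{\mp1}$ and $\alpha_{\pm2}=\mp2s_0$. Since $c_0=0$, we may omit the two endpoints of every walk from $c_1$. The first four walks and the last two then give, respectively, the two terms in
$$c_1=\frac{(4+8\sqrt2)\,s_2}{s_1^2s_{-1}^2}-\frac{2+2\sqrt2+4\sqrt2\,s_2^2}{s_2s_1^2s_{-1}^2}=-\frac{4(1+\sqrt2)}{s_{-1}s_1s_2}\ne0.$$

*For $d=6$*, write $\sigma=s_1$, $\rho=s_{-1}$, $u=\alpha_1$ and $v=\alpha_{-1}$. Then
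$$s_0=\sigma+\rho,\quad s_2=-\rho,\quad s_{-2}=-\sigma,\qquad u=-\tfrac2{\sqrt3}(\sigma+2\rho),\quad v=\tfrac2{\sqrt3}(2\sigma+\rho).$$
Multiplied by $N=s_0^2\sigma^2\rho^2$, the five rows of the table have total weights $\rho^2,\ \sigma^2,\ 2\sigma\rho,\ -s_0\rho,\ -s_0\sigma$.

Subtracting $\alpha_0$ from every $\alpha$ changes $c_j$ only by multiples of $c_0,\dots,c_{j-1}$. The shifted values at offsets $1,-1,2,-2$ are $-v,\,-u,\,-u-2v,\,-2u-v$. Since $c_0=0$, we get
$$Nc_1=s_0\big[(2\sigma+\rho)u+(\sigma+2\rho)v\big]=0.$$
We may therefore use the shifted values for $c_2$ as well:
$$\begin{aligned}
Nc_2={}&3\rho^2v^2+3\sigma^2u^2+2\sigma\rho(u^2+uv+v^2)\\
&-s_0\big[\rho(u^2+6uv+11v^2)+\sigma(11u^2+6uv+v^2)\big]\\
={}&-48\,\sigma\rho\,(\sigma+\rho)^2.
\end{aligned}$$
Thus $c_2=-48/(s_1s_{-1})\ne0$.

In every case, (C6) gives $\|\Gamma_a\psi\|^2=O(\delta^{1/4})$. ∎

### 4. Proof of Theorem 2

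We now work modulo $\mathcal I_{1/8}$. By Lemma 5 and (C5), $T$ is unitary. Moreover, $\Pi_aT^k\Pi_a=0$ for $0<|k|<d$. Since $\Theta_b$ has degree $d-1$ in $T+T^\dagger$, the product $\Pi_a\Theta_b\Pi_a$ is a fixed scalar multiple of $\Pi_a$. Evaluation on the computational and Fourier bases shows that the scalar is $1/d$.

Lemma 3 is symmetric under exchanging $X$ and $Y$. By conjugation with $J$, so are the properties of the honest matrices that we used. The same argument therefore gives
$$\Theta_b\Pi_a\Theta_b-\tfrac1d\Theta_b\in\mathcal I_{1/8}.\tag{C7}$$

Let $0\le Z\le N_{b|1}$ commute with Alice's effects. Then $Z=N_{b|1}ZN_{b|1}$. Also $M_{a|1}=\Pi_a$ and $N_{b|1}\psi=\Theta_b\psi+O(\delta^{1/2})$. Hence
$$\langle M_{a|1}Z\rangle=\langle Z\,\Theta_b\Pi_a\Theta_b\rangle+O(\delta^{1/2})=\tfrac1d\langle Z\rangle+O(\delta^{1/8}).$$
This is $(\mathrm F_\varepsilon)$ with $\varepsilon=O(\delta^{1/8})$. Since $P_d^{\rm q}$ is symmetric, it also holds with the parties exchanged. For an effect $Z$ commuting with both parties' effects, the two versions give
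$$\langle M_{a|1}N_{b|1}Z\rangle=\tfrac1d\sum_{a'}\langle N_{b|1}M_{a'|1}Z\rangle+O(\delta^{1/8})=\tfrac1{d^2}\langle Z\rangle+O(\delta^{1/8}).$$
Lemma 2 now proves Theorem 2. ∎

### 5. Identification of the bases

Suppose $\delta=0$. The ideal $\mathcal I_{1/8}$ then annihilates the subspace generated from $\psi$ by $X$ and $Y$. On this subspace, $T$ is unitary and
$$T^d+T^{-d}=\prod_b(Y-\alpha_b)=0.$$
So $T^d$ commutes with $X,Y$ and has eigenvalues $\pm i$. On each eigenspace, $e^{\mp i\theta_0}T$ has $d$th power 1 and cyclically permutes the $\Pi_a$. Thus $(X,Y)$ is a direct sum of copies of $(X_*,Y_*)$ and of its complex conjugate.

## Appendix D: Construction of the min-tradeoff function

*Proof of Lemma 1.* We first show that, for some $\Lambda\geq1$,
$$\mathcal H(P)\ge h-\xi-\Lambda\|P-P_*\|.\tag{D1}$$
For $P_d^{\rm q}$, this follows from Theorem 2 and the inequality $C\delta^{1/9}\le\xi+C^9\xi^{-8}\delta$.

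For $P_d^{\rm z}$, fix $\varepsilon>0$. Suppose that realizations with correlations tending to $P_*$ all violate $(\mathrm G_\varepsilon)$. After passing to a subsequence, they do so for the same $a,b$. Each defines a state on the universal $C^*$-algebra generated by the two parties' mutually commuting POVMs and an effect $Z$ commuting with them. Take a weak-* cluster point of these states. Its GNS representation is a realization of $P_d^{\rm z}$ violating $(\mathrm G_0)$, contrary to Appendix B.

So $(\mathrm G_\varepsilon)$ holds near $P_*$. For small $\varepsilon$, Lemma 2 gives $\mathcal H\ge h-\xi$ on a ball of some radius $\delta_0>0$. Since $\mathcal H\ge0$ everywhere, (D1) holds for any $\Lambda\geq h/\delta_0$.

The function $\mathcal H$ is convex, because two strategies can be mixed using a flag known to everyone. Extend it by $+\infty$ outside the quantum set. The right side of (D1) is finite and concave on $\mathbb R^{4d^2}$. By convex separation, an affine function lies between the two. It has the form
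$$h'+\tfrac14\sum_{a,b,x,y}f(a,b,x,y)\,(P-P_*)(a,b|x,y),$$
with $h'\ge h-\xi$ and $|f|\le\Lambda$. Take $F=f-\bar f(P_*)$ and $L=2\Lambda$. ∎

Let $C_i=(a_i,b_i,x_i,y_i)$ in a test round, and $C_i=\perp$ otherwise. As in [1,23], we rescale the score to account for infrequent testing:
$$g(q)=(1-\gamma)\Big[h-\xi+\frac1\gamma\sum_{c\ne\perp}q(c)F(c)\Big].\tag{D2}$$
A round with correlation $P$ has $g(q)=(1-\gamma)(h-\xi+\bar F(P))$. By Lemma 1, this is at most the entropy contributed by the generation branch. The test branch contributes nonnegative entropy because $K_i$ is classical. Thus $g$ is a min-tradeoff function. Its range has length at most $2L/\gamma$. The variance of its single-round value, maximized over achievable $q$, satisfies $\operatorname{Var}g\le L^2/\gamma$.

## Appendix E: Protocol security and finite rate lower bound

We use [5, Theorem 4.3], with Rényi order $\alpha$ written as $\beta=(\alpha-1)/(2-\alpha)$.

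**GEAT.** *Consider channels $Q_{i-1}E_{i-1}\to C_iK_iQ_iE_i$ that do not signal from $Q_{i-1}$ to $E_i$. Suppose that $C^n$ is a function of classical data in $K^nE_n$. Let $g$ be affine, with $g(q)\le H(K_i|E_i\tilde E)$ for every input state, extended by a reference $\tilde E$, for which $C_i$ has distribution $q$. Let $d_K=\dim K_i$ and $\zeta\ge d_K^2\,2^{\max g-\min g}$. Then, conditioned on any event $\Omega$ defined by $C^n$,*
$$\begin{aligned}
H_{\min}^\epsilon(K^n|E_n)\ge{}&n\min_{\Omega}g(\mathrm{freq}_{C^n})-\frac{n\beta\ln2}{2}\left[\log(2d_K^2+1)+\sqrt{2+\operatorname{Var}g}\right]^2\\
&-\frac{(1+\beta)\log(2/\epsilon^2)+(1+2\beta)\log(1/\Pr[\Omega])}{\beta}-\frac{n\beta^2\zeta^\beta\ln^3(\zeta+e^2)}{6(1-\beta)^3\ln2}.
\end{aligned}$$

*Proof of Theorem 3.* For global randomness, let $Q_i$ be the memory of both devices. Let $E_i$ contain the adversary's system and all inputs and test flags so far. These are sampled independently of the devices, so the non-signaling condition holds.

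For fully blind randomness, let $Q_i$ be Alice's memory. Let $E_i$ also contain Bob's systems and a record of his outcomes. Alice's input and the test flag are added only after Bob answers. Since Bob never acts on $Q_{i-1}$, the non-signaling condition again holds.

In both cases, $C^n$ is determined by classical data in $K^nE_n$, and $d_K=2^h$. If $\Pr[\Omega]<\epsilon$, soundness is immediate. Otherwise, acceptance implies $g(\mathrm{freq}_{C^n})\ge(1-\gamma)(h-\xi-\nu)$. The GEAT with (D2) then gives
$$H_{\min}^\epsilon(K^n|E_n)\ge n(1-\gamma)(h-\xi-\nu)-n\Delta.$$
Hashing to the length (6) has error at most $2\epsilon+\epsilon/2$. The local and blind statements follow from the global one, using data processing and the chain rule for a classical register [20]:
$$H_{\min}^\epsilon(A^n|E_n)\ge H_{\min}^\epsilon(A^n|B^nE_n)\ge H_{\min}^\epsilon(A^nB^n|E_n)-n\log d.$$

For completeness, let $U_i=F(C_i)/\gamma$ in a test round, and $U_i=0$ otherwise. For honest devices, these variables are independent, with mean $\bar F(P)\ge-\nu/2$. Their variance is at most $L^2/\gamma$, and they deviate from their mean by at most $2L/\gamma$. Bernstein's inequality and $\nu\le L$ give
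$$\Pr\Big[\sum_iU_i<-\nu n\Big]\le\exp\left(-\frac{\gamma n\nu^2/4}{2L^2+2L\nu/3}\right)\le\exp\left(-\frac{\gamma n\nu^2}{11L^2}\right).\qquad∎$$
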